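# Generic local solvability for operators with multiple characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Karadzhov conjectured in 1995 that $-X^2-Y^2+i\alpha[X,Y]$ is locally solvable for generic $\alpha$, and asked what "generic" should mean. With Müller they predicted generic solvability for every Hörmander system of vector fields. We prove the first conjecture for real $\alpha$ and disprove the second. We then show that the second becomes true, for all vector fields, once the operator is put in self-adjoint form. This follows from a theorem with no hypothesis on the characteristics: every formally self-adjoint differential operator becomes solvable after adding almost any real constant. If its principal symbol does not vanish identically at a point, solvability there can be achieved without changing any given finite jet. Without self-adjointness, a finite jet can force nonsolvability, even in the class of Christ and Karadzhov.

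## 1. Introduction

All coefficients are $C^\infty$. An operator $L$ is *locally solvable* at $p$ if there is an open $U\ni p$ such that $Lu=f$ has a solution $u\in\mathcal D'(U)$ for every $f\in C_c^\infty(U)$.

For real vector fields $X_j$ near $0\in\mathbb R^n$ and real functions $a=(a_{jk})$, put
$$L_a=-\sum_jX_j^2+iV_a,\qquad V_a=\sum_{j<k}a_{jk}[X_j,X_k].$$
The *contact case* is
$$L_\alpha=-X^2-Y^2+i\alpha[X,Y]\quad\text{in }\mathbb R^3,$$
with $X,Y,[X,Y]$ linearly independent at $0$. It is subelliptic, hence solvable, unless $\alpha(0)$ is an odd integer. We address three questions.

1. Christ and Karadzhov [CK] conjectured that, when $\alpha(0)$ is an odd integer, $L_\alpha$ is locally solvable at $0$ for generic $\alpha-\alpha(0)$.
2. They left open how to define "generic", and thereby how exceptional the nonsolvable operators are.
3. Christ, Karadzhov and Müller [CKM] proposed $L_a$, with $X_j$ satisfying Hörmander's bracket condition, as a test problem. They predicted that for fixed $X_j$ it "should be locally solvable for generic coefficients".

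### Previous results

Solvability is characterized for operators of principal type [NT, BF, D]. For multiple characteristics, the positive results I know all assume special structure.

- [CK] settles the case $X=\partial_x$, $Y=\partial_y+x^k\partial_t$, and [CKM] the case $X=\partial_x$, $Y=x^k\partial_t$. In both, $\alpha$ depends on $x$ alone. The operators are then self-adjoint, and the nonsolvable ones have infinite codimension.
- Müller and Ricci [MR] treat classes of left-invariant operators on two-step groups, where solvability can depend on Diophantine conditions. Müller [M] shows, under rank conditions, that non-dissipative complex double characteristics generically prevent solvability.
- Transversally elliptic operators with symplectic characteristics can be reduced to operators on the characteristic manifold [S, PP1]. Parenti and Parmeggiani [PP2] obtain solvability in the symplectic setting from propagation of singularities.
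- Federico and Parmeggiani [FP] treat generalizations of Kannai's operator.

### New results

**Theorem A.** *Let $P,Q$ be formally self-adjoint differential operators, of any orders, on a bounded open set $\Omega\subset\mathbb R^n$. Suppose $\langle Q\varphi,\varphi\rangle\ge c\|\varphi\|^2$ on $C_c^\infty(\Omega)$ for some $c>0$; for example, $Q=1$. Let $r>n$. Then for almost every $s\in\mathbb R$, and every $f\in H^r(\mathbb R^n)$, there is $u\in H^{-r}(\mathbb R^n)$ with $(P-sQ)u=f$ in $\Omega$.*

**Theorem B.** *Let $P,Q$ be formally self-adjoint differential operators near $0$, with $\operatorname{ord}Q<\operatorname{ord}P$. Suppose their principal symbols $p(0,\xi)$ and $q(0,\xi)$ have no common real zero $\xi\ne0$; for example, $Q=1$. Let $\rho$ be real, with $\rho(0)=0$ and $p(0,d\rho(0))\ne0$. Then for every integer $N\ge0$, the operator $P-s\rho^NQ\rho^N$ is locally solvable at $0$ for almost every $s\in\mathbb R$.*

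So no finite jet forces such a self-adjoint operator to be nonsolvable.

Fix a real function $c$ and define the self-adjoint form of $L_a$ by
$$\mathcal L_a=\sum_jX_j^*X_j+B_a+c,\qquad B_a=i\big(V_a+\tfrac12\operatorname{div}V_a\big).$$
For a suitable $c$, independent of $a$, this equals $\frac12(L_a+L_a^*)$. In the examples of [CK, CKM] it is then $L_a$ itself.

**Theorem C.** *Let the $X_j$ be any real vector fields, not all zero at $0$.*

*(i) For every $a$, the operator $\mathcal L_{a+b}$ is locally solvable at $0$ for almost every constant $b=(b_{jk})$. So is $\mathcal L_{sa}$, for almost every $s\in\mathbb R$.*

*(ii) In the contact case, let $\rho$ be real with $\rho(0)=0\ne X\rho(0)$. For every real $\alpha$ and every $N$, the operator $\mathcal L_{\alpha+s\rho^{2N}}$ is locally solvable at $0$ for almost every $s$.*

Thus the solvable coefficients are *prevalent* in the sense of [HSY]: they have full measure in every translate of one finite-dimensional space. They also have full measure in every finite-dimensional linear space of coefficients. In the contact case they are prevalent among the coefficients having any given finite jet.

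The last two theorems concern the original operators, which need not be self-adjoint.

**Theorem D.** *Let $\alpha$ be any real smooth function near $0\in\mathbb R^3$.*

*(i) In the contact case, for arbitrary $X,Y$, the operator $L_\alpha$ is locally solvable at $0$ whenever $(X\alpha(0),Y\alpha(0))\ne(0,0)$.*

*(ii) Let $X=\partial_x$ and $Y=\partial_y+x^k\partial_t$, with $k\ge1$. If $M\ge0$ and $M+k$ is odd, then $L_{\alpha+sx^M}$ is locally solvable at $0$ for almost every $s$.*

*(iii) Suppose $X+iY$ has the same $6$-jet at $0$ as*
$$e^{(x^5-iy^5)/5}\big(\partial_x+i(\partial_y+x\partial_t)\big),$$
*and $\alpha$ has the same $5$-jet as the constant $3$. Then $L_\alpha$ is not locally solvable at $0$.*

Part (i) proves the conjecture of [CK], with an open dense set of $\alpha-\alpha(0)$. Part (iii) shows that the nonsolvable operators in their class contain a set of finite codimension, in contrast with the examples of [CK, CKM] and with Theorem C(ii). We take $\alpha$ real, as in the theorems of [CK, CKM]. For complex $\alpha$ the conjecture fails (§6.3).

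**Theorem E.** *In $\mathbb R^3$ consider the step-two Hörmander system*
$$X_1=\partial_x,\quad X_2=x\partial_y,\quad X_3=x\partial_t,\quad X_4=x\partial_x+ty^3\partial_t.$$
*Then $L_a$ is locally solvable at $0$ if $a_{12}(0)^2+a_{13}(0)^2<1$. It is not locally solvable at $0$ for any $a$ with $a_{12}(0)^2+a_{13}(0)^2>1$.*

So the prediction of [CKM] fails on an open set, although by Theorem C it holds for the self-adjoint parts of the same operators.

**Methods and credit.** Lemma 1 below is a form of the abstract limiting absorption principle of de Branges and Birman–Èntina [dB, BE]. We prove it by fractional moments, a device familiar from [AM]. Our version needs neither a dense domain nor a self-adjoint extension, which we exploit in §4. I know of no earlier application of this principle to local solvability. Theorem D(i) is what the reduction in [S, PP1] leads one to expect, and may also be accessible by that route; our proof is a direct multiplier identity. Section 6 uses Grushin's reduction at the level of formal series, extending the construction in [CKM].

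## 2. Preliminaries

Write $\|\cdot\|_r$ for the $H^r(\mathbb R^n)$ norm, $\|\cdot\|=\|\cdot\|_0$, and $D=-i\partial$. An operator $L$ is locally solvable at $p$ if and only if, for some $U\ni p$, $r$ and $C$,
$$\|\varphi\|_{-r}\le C\|L^*\varphi\|_r\qquad(\varphi\in C_c^\infty(U)).\tag{2.1}$$
Sufficiency is the Hahn–Banach theorem, which gives $u\in H^{-r}$ for $f\in H^r$. Necessity follows from [H, Lemma 6.1.2]. In particular, the solvable coefficients form a countable union of closed sets, so all parameter sets below are measurable.

Suppose some $X_j(0)\ne0$, and put $\mathcal E=\sum_j\|X_j\varphi\|^2$. We write $o(\mathcal E)$ for a quantity bounded by $\delta(U)\mathcal E$ on $C_c^\infty(U)$, where $\delta(U)\to0$ as $U$ shrinks to $0$. Poincaré's inequality along a nonvanishing $X_j$, and integration by parts, give for smooth $f$
$$\|\varphi\|^2=o(\mathcal E),\qquad \langle fX_j\varphi,\varphi\rangle=o(\mathcal E),\tag{2.2}$$
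$$\langle f[X_j,X_k]\varphi,\varphi\rangle=2if(0)\operatorname{Im}\langle X_j\varphi,X_k\varphi\rangle+o(\mathcal E).\tag{2.3}$$

## 3. Solvability for almost every parameter

**Lemma 1.** *Let $\Omega\subset\mathbb R^n$ be bounded and open, let $r>n$, and let $\mathscr D\subset C_c^\infty(\Omega)$ be any linear subspace. Let $S,Q:\mathscr D\to C_c^\infty(\Omega)$ be linear and symmetric for the $L^2$ inner product, with $\langle Qv,v\rangle\ge c\|v\|^2$ and $c>0$. Then for almost every $s\in\mathbb R$ there is $C_s$ such that*
$$\|v\|_{-r}\le C_s\|(S-sQ)v\|_r\qquad(v\in\mathscr D).$$

*Proof.* We may take $c=1$. Put $\overline\Omega$ inside an open cube, and let $e_k$, $k\in\mathbb Z^n$, be its orthonormal exponentials. On $C_c^\infty(\Omega)$, each norm $\|v\|_\sigma$ is equivalent to $(\sum_k\langle k\rangle^{2\sigma}|\langle v,e_k\rangle|^2)^{1/2}$. We use these norms.

Let $V\subset\mathscr D$ be finite-dimensional. Choose a basis with
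$$\langle Qv_i,v_j\rangle=\delta_{ij},\qquad\langle Sv_i,v_j\rangle=s_i\delta_{ij},\qquad s_i\in\mathbb R.$$
Since $\|\sum\beta_iv_i\|^2\le\sum|\beta_i|^2$, duality gives
$$\sum_i|\langle e_k,v_i\rangle|^2\le1.\tag{3.1}$$
Let $v\in V$, $s\notin\{s_i\}$ and $g=(S-sQ)v$. Then $v=\sum_i(s_i-s)^{-1}\langle g,v_i\rangle v_i$, so
$$\langle v,e_k\rangle=\sum_lR_{kl}(s)\langle g,e_l\rangle,\qquad R_{kl}(s)=\sum_i\frac{\langle e_l,v_i\rangle\langle v_i,e_k\rangle}{s_i-s}.$$
Therefore
$$\|v\|_{-r}\le M_V(s)\|g\|_r,\qquad M_V(s)=\sum_{k,l}\langle k\rangle^{-r}\langle l\rangle^{-r}|R_{kl}(s)|.\tag{3.2}$$

Boole's identity (see [L]) states that for $c_i\ge0$ and $\lambda>0$,
$$\Big|\Big\{s\in\mathbb R:\Big|\sum_i\frac{c_i}{s_i-s}\Big|>\lambda\Big\}\Big|=\frac2\lambda\sum_ic_i.$$
By (3.1), the absolute values of the numerators in $R_{kl}$ sum to at most $1$. Splitting their real and imaginary parts by sign gives $|\{|R_{kl}|>\lambda\}|\le32/\lambda$.

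Choose $\theta<1$ with $r\theta>n$. For a bounded interval $I$ we get $\int_I|R_{kl}|^\theta\,ds\le|I|+32\theta/(1-\theta)$. By subadditivity of $x\mapsto x^\theta$,
$$\int_IM_V(s)^\theta\,ds\le C_I\Big(\sum_k\langle k\rangle^{-r\theta}\Big)^2<\infty,\tag{3.3}$$
with a bound independent of $V$.

The space $\mathscr D$ is separable for the norm $\|v\|_r+\|Sv\|_r+\|Qv\|_r$, since it embeds isometrically in $(H^r)^3$. Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots$ with dense union. By (3.3) and Fatou's lemma, $C_s=\liminf_\nu M_{V_\nu}(s)$ is finite for almost every $s$. Discard the countably many poles. For the remaining $s$, (3.2) gives the estimate on $\bigcup V_\nu$, and density gives it on $\mathscr D$. ∎

**Proof of Theorem A.** Apply Lemma 1 with $\mathscr D=C_c^\infty(\Omega)$ and $S=P$. Since $P-sQ$ is formally self-adjoint, the result is (2.1). ∎

**Proof of Theorem C(i).** First suppose $a(0)=0$. By (2.2) and (2.3),
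$$\langle\mathcal L_a\varphi,\varphi\rangle=\mathcal E+o(\mathcal E)\ge\|\varphi\|^2$$
on a small neighbourhood of $0$. For any real coefficient $b$, apply Theorem A with $P=-B_b$ and $Q=\mathcal L_a$. Since $P-sQ=-s\mathcal L_{a+b/s}$, the operator $\mathcal L_{a+sb}$ is locally solvable for almost every $s$.

Taking $a=0$ gives the second assertion. Taking $b$ constant and integrating in polar coordinates gives the first when $a(0)=0$. Translating $b$ removes that restriction. ∎

*Remarks.* (a) Theorem A also applies to $\sum X_j^*(h_{jk}(x)-s\delta_{jk})X_k$ for any Hermitian matrix $h(x)$, even an indefinite one. This includes self-adjoint variable-coefficient versions of the Diophantine families of Müller and Ricci.

(b) Measure cannot be replaced by Baire category in Theorem A. Let $P=D_{\theta_1}+\sqrt2D_{\theta_2}$ on $\mathbb C^2$, where $\theta_1,\theta_2$ are the polar angles. For $s\in\mathbb Z+\sqrt2\mathbb Z$, the operator $P-s$ annihilates nonzero test functions in every neighbourhood of $0$. So the set of $s$ for which it is nonsolvable at $0$ is a dense $G_\delta$.

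## 4. Prescribing a finite jet

The perturbation now vanishes to high order on $\{\rho=0\}$. We apply Lemma 1 only to test functions that solve the homogeneous equation to high order on that hypersurface. The next lemma recovers the full estimate.

Let $L$ be a differential operator of order $m\ge1$ with principal symbol $p$. Let $U$ be bounded, and let $\rho$ be real with $p(x,d\rho)\ne0$ near $\overline U$. Put
$$\mathscr G=\{\psi\in C_c^\infty(U):L\psi\in\rho^NC_c^\infty(U)\}.$$

**Lemma 2.** *(a) For each $N$ there are differential operators $E,F,E',F'$ with*
$$1=LE+\rho^NF=E'L+F'\rho^N.$$

*(b) Let $K:C_c^\infty(U)\to C_c^\infty(U)$ have finite order on the Sobolev scale, and put $\tilde L=L-\rho^NK\rho^N$. Suppose*
$$\|\rho^N\psi\|_{-r}\le C\|\rho^{-N}\tilde L\psi\|_r\qquad(\psi\in\mathscr G).\tag{4.1}$$
*Then for some $\sigma$ we have $\|\psi\|_{-\sigma}\le C'\|\tilde L\psi\|_\sigma$ for all $\psi\in C_c^\infty(U)$.*

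*Proof.* (a) Let $\mathscr A$ be the ring of differential operators near $\overline U$. By Leibniz's rule,
$$L\circ\rho^{m+j}\in\rho^jc_j+\rho^{j+1}\mathscr A,$$
where $c_j$ is a nonzero constant times $p(x,d\rho)$. Hence $\rho^j\in L\mathscr A+\rho^{j+1}\mathscr A$. Iterating from $j=0$ gives the first identity. For the second, apply the first to $L^*$ and take adjoints.

(b) Both identities hold for $\tilde L$, with $\tilde F=F+K\rho^NE$ and $\tilde F'=F'+E'\rho^NK$. Given $\psi$, put $g=\tilde L\psi$ and $\psi_1=\psi-Eg$. Then $\tilde L\psi_1=\rho^N\tilde Fg$. So $\psi_1\in\mathscr G$, and $\|\rho^N\psi_1\|_{-r}\le C\|\tilde Fg\|_r$. The claim follows from
$$\psi=E'g+\tilde F'\big(\rho^N\psi_1+\rho^NEg\big).\qquad∎$$

**Proof of Theorem B.** Put $P_s=P-s\rho^NQ\rho^N$, and take a small neighbourhood $U$ of $0$.

*Step 1: replacing $Q$ by a positive operator.* The characteristic set of $P$ over $0$ is the disjoint union of two closed cones $\Sigma_\pm$ on which $\pm q>0$. Take small disjoint conic neighbourhoods $\Gamma_\pm$ of them in $T^*U\setminus0$. For small $c>0$, the self-adjoint operator $\pm Q-c$ has positive principal symbol near $\overline{\Gamma}_\pm$.

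The symbolic construction of square roots gives a pseudodifferential operator $G$, with kernel compactly supported in $U\times U$, such that
$$K:=c+G^*G\equiv\pm Q\quad\text{microlocally in }\Gamma_\pm.$$

Define $\mathscr G$ using $L=P$. On $\mathscr D=\rho^N\mathscr G$ put $S(\rho^N\psi)=\rho^{-N}P\psi$. This operator is symmetric, because $\langle S\rho^N\psi,\rho^N\psi'\rangle=\langle P\psi,\psi'\rangle$. Lemma 1, applied to $S$ and $K$, gives (4.1) for $P-s\rho^NK\rho^N$ and almost every $s$. By Lemma 2, for almost every $s$ there is $\sigma$ such that, with both signs,
$$\|\psi\|_{-\sigma}\le C\|(P\mp s\rho^NK\rho^N)\psi\|_\sigma\qquad(\psi\in C_c^\infty(U)).\tag{4.2}$$
Fix such an $s$.

*Step 2: patching.* Choose order-zero pseudodifferential operators $\chi_\pm$ with kernels compactly supported in $U\times U$. Take them microsupported in $\Gamma_\pm$ and microlocally equal to $1$ near $\Sigma_\pm$. Over a neighbourhood of $0$, the operator $P_s$ is elliptic on the microsupports of $1-\chi_+-\chi_-$ and $[P_s,\chi_\pm]$. So for $\psi$ supported close to $0$,
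$$\|(1-\chi_+-\chi_-)\psi\|_\sigma+\|[P_s,\chi_\pm]\psi\|_\sigma\le C\|P_s\psi\|_\sigma+C\|\psi\|_{-\sigma-1}.$$
Also $(P\mp s\rho^NK\rho^N-P_s)\chi_\pm$ is smoothing. Applying (4.2) to $\chi_\pm\psi$ and adding, we obtain
$$\|\psi\|_{-\sigma}\le C\|P_s\psi\|_\sigma+C\|\psi\|_{-\sigma-1}.\tag{4.3}$$

*Step 3: removing the error.* Suppose (2.1), with $r=\sigma$, fails for $P_s$ on every neighbourhood of $0$. Then there are $\psi_j$ with supports shrinking to $0$, with $\|\psi_j\|_{-\sigma}=1$ and $\|P_s\psi_j\|_\sigma\to0$. A subsequence converges in $H^{-\sigma-1}$ to some $\psi$, and $\psi\ne0$ by (4.3).

Now $P_s\psi=0$ and $\psi$ is supported at $0$, so $\rho^M\psi=0$ for large $M$. Lemma 2(a), applied to $P_s$ and $M$, gives $\psi=0$. This is a contradiction. ∎

**Proof of Theorem C(ii).** Apply Theorem B with $P=\mathcal L_\alpha$ and $Q=-B_1$. Their symbols have no common zero because $X,Y,[X,Y]$ span. Moreover $\rho^NB_1\rho^N=B_{\rho^{2N}}$. ∎

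**Proof of Theorem D(ii).** Let $U$ be a small cube about $0$, and put $2N=M+k-1$. Here
$$L_\alpha=-X^2-Y^2-k\alpha x^{k-1}D_t,\qquad L:=L_{\alpha+sx^M}=L_\alpha-ks\,x^ND_tx^N.$$
The operator $X^2+Y^2$ is self-adjoint and commutes with $D_t$. Hence $D_tL_\alpha$ and $D_tL$ are formally self-adjoint, even when $L_\alpha$ is not.

For every real $\sigma$,
$$\|\psi\|_\sigma\le C_\sigma\|D_t\psi\|_\sigma\qquad(\psi\in C_c^\infty(U)).\tag{4.4}$$
Indeed, $\psi$ equals a fixed cutoff times $\int_0^A(\partial_t\psi)(x,y,t-t')\,dt'$ when $A$ is large.

Define $\mathscr G$ using $L_\alpha$ and $\rho=x$. On $\mathscr D=x^ND_t\mathscr G$ put $S(x^ND_t\psi)=x^{-N}L_\alpha\psi$. This is well defined because $x^ND_t$ is injective on test functions. It is symmetric because
$$\langle Sx^ND_t\psi,x^ND_t\psi'\rangle=\langle D_tL_\alpha\psi,\psi'\rangle.$$
Lemma 1 with $Q=k$, together with (4.4), gives for almost every $s$
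$$\|x^N\psi\|_{-r}\le C\|x^ND_t\psi\|_{-r}\le C'\|x^{-N}L\psi\|_r\qquad(\psi\in\mathscr G).$$
By Lemma 2(b) and (4.4), $\|\psi\|_{-\sigma}\le C\|D_tL\psi\|_\sigma$ on $C_c^\infty(U)$. So the self-adjoint operator $D_tL$ is solvable in $U$.

Given $f$, solve $D_tLu=D_tf$. Then $Lu-f$ is a distribution $g(x,y)$ independent of $t$. Solve $-(\partial_x^2+\partial_y^2)v=g$ on a fixed smaller square. Then $Lv=g$, so $L(u-v)=f$ on a fixed neighbourhood of $0$. ∎

## 5. Proof of Theorem D(i)

Write $X_1=X$, $X_2=Y$, $T=[X_1,X_2]$ and $\alpha_0=\alpha(0)$. Call a vector *horizontal* if it lies in the span of $X_1,X_2$. We have
$$L_\alpha^*=\sum_j(X_j^*X_j+b_jX_j)+i\alpha T+c_0,$$
where $b_j=-\operatorname{div}X_j$ is real and $c_0$ is a complex function.

Put $J=\operatorname{Re}\langle iT\varphi,\varphi\rangle$. By (2.2) and (2.3), any complex vector field $Z$ with $Z(0)-\gamma T(0)$ horizontal satisfies
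$$\langle iZ\varphi,\varphi\rangle=\gamma J+o(\mathcal E).\tag{5.1}$$
In particular,
$$\operatorname{Re}\langle L_\alpha^*\varphi,\varphi\rangle=\mathcal E+\alpha_0J+o(\mathcal E).\tag{5.2}$$

*The multiplier.* Let $\kappa_j$ be the $T$-component of $[X_j,T]+b_jT$. For real $g$ with $g(0)=0$, define
$$W=gT+(X_2g+\kappa_2g)X_1-(X_1g+\kappa_1g)X_2.$$
The coefficients are chosen so that the $T$-component of $[X_j,W]+b_jW$ vanishes identically. Thus
$$H_j:=[X_j,W]+b_jW=\sum_kh_{jk}X_k.$$

By choosing $dg(0)$ we can make $W(0)$ any horizontal vector. The hypothesis on $\alpha$ therefore lets us arrange
$$W\alpha(0)=2\alpha_0.$$
Now add to $g$ a function $\tilde g$ vanishing to second order at $0$. This preserves $W(0)$ and changes $(h_{jk}(0))$ by
$$\begin{pmatrix}X_1X_2\tilde g&-X_1^2\tilde g\\ X_2^2\tilde g&-X_2X_1\tilde g\end{pmatrix}(0),$$
which is an arbitrary real traceless matrix. So we may also assume $h_{jk}(0)=h\delta_{jk}$. Put $\mu=h-\frac12\operatorname{div}W(0)$.

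*The identity.* Integration by parts gives
$$\sum_j\operatorname{Re}\langle(X_j^*X_j+b_jX_j)\varphi,W\varphi\rangle=\sum_j\operatorname{Re}\langle X_j\varphi,WX_j\varphi+H_j\varphi\rangle=\mu\mathcal E+o(\mathcal E).$$
For the real vector field $V=\alpha T$, it gives
$$\operatorname{Re}\langle iV\varphi,W\varphi\rangle=\tfrac12\big\langle i\big([V,W]-(\operatorname{div}W)V+(\operatorname{div}V)W\big)\varphi,\varphi\big\rangle.\tag{5.3}$$
By the Jacobi identity,
$$[T,W]=[X_1,H_2]-[X_2,H_1]-[X_1,b_2W]+[X_2,b_1W].$$
The last two terms are horizontal at $0$, since $W$ and $[X_j,W]$ are. So the $T$-component of $[T,W](0)$ is $2h$. By (5.1), the right side of (5.3) equals
$$\tfrac12\big(2h\alpha_0-W\alpha(0)-\alpha_0\operatorname{div}W(0)\big)J+o(\mathcal E)=(\mu-1)\alpha_0J+o(\mathcal E).$$
Also $\langle c_0\varphi,W\varphi\rangle=o(\mathcal E)$, by (5.1). Adding these contributions and $(1-\mu)$ times (5.2), we obtain
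$$\operatorname{Re}\langle L_\alpha^*\varphi,(W+1-\mu)\varphi\rangle=\mathcal E+o(\mathcal E).$$
On a small neighbourhood it follows that $\|\varphi\|^2\le\mathcal E\le C\|L_\alpha^*\varphi\|_1\|\varphi\|$. This implies (2.1). ∎

## 6. Nonsolvability

### 6.1. A criterion

Take local coordinates $w$ centred at $p$, and dilations $\delta_\varepsilon w=(\varepsilon^{m_1}w_1,\dots,\varepsilon^{m_n}w_n)$ with positive integers $m_j$. Let $\Theta$ be a polynomial in $1/\varepsilon$ with real smooth coefficients, $\gamma$ a nonvanishing smooth function, and $m$ an integer.

Write the operator $\varepsilon^m\gamma e^{-i\Theta}L^*e^{i\Theta}$ in the variables $\delta_\varepsilon^{-1}w$, and Taylor expand its coefficients. Suppose the result is a formal series
$$P(\varepsilon)=\sum_{j\ge0}\varepsilon^jP_j.$$
The $P_j$ have polynomial coefficients. For formal series, $O(\varepsilon^j)$ means that no lower power occurs.

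**Lemma 3.** *Let $\mathscr F\subset\mathcal S(\mathbb R^n)$ be a subspace invariant under all $P_j$. Let $\Pi$ be a projection on $\mathscr F$, and let $1\le e\le d<2e$ be integers. Assume:*

1. *$P_0\Pi=\Pi P_0=0$, and $P_0$ is bijective on $\ker\Pi$;*
2. *$P_j=0$ for $0<j<e$, and $\Pi P_j\Pi=0$ for $j<d$;*
3. *$\Pi P_d\Pi$ is surjective but not injective on $\Pi\mathscr F$.*

*Then $L$ is not locally solvable at $p$.*

*Proof.* Put $\Pi'=1-\Pi$ and $P=P(\varepsilon)$. By (1), $\Pi'P\Pi'$ has an inverse $G$ on formal series with coefficients in $\ker\Pi$. For a series $\psi$ with coefficients in $\Pi\mathscr F$, put $\varphi=\psi-G\Pi'P\psi$. Then $\Pi'P\varphi=0$. Since $\Pi P$ and $P\Pi$ are $O(\varepsilon^e)$ and $2e>d$,
$$\Pi P\varphi=(\Pi P\Pi-\Pi PG\Pi'P\Pi)\psi=\varepsilon^d\big(\Pi P_d\Pi+O(\varepsilon)\big)\psi.$$
Choose $\psi_0\ne0$ in the kernel of $\Pi P_d\Pi$. By surjectivity, we can choose $\psi_1,\psi_2,\dots$ successively so that the right side vanishes. This gives $\varphi=\sum\varepsilon^j\varphi_j$ with $\varphi_j\in\mathcal S$, $\varphi_0\ne0$ and $P\varphi=0$.

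Let $U$ be any neighbourhood of $p$, and take $\chi\in C_c^\infty(U)$ with small support, equal to $1$ near $p$. Put
$$\varphi^\varepsilon(w)=\chi(w)e^{i\Theta(w)}\sum_{j<J}\varepsilon^j\varphi_j(\delta_\varepsilon^{-1}w).$$
The Taylor remainders of order $J$ in the coefficients, and their derivatives, are bounded by $\varepsilon^J$ times polynomials in the rescaled variables. Terms involving derivatives of $\chi$ are $O(\varepsilon^\infty)$. Hence
$$\|L^*\varphi^\varepsilon\|_r=O(\varepsilon^{J-C_r}),\qquad\|\varphi^\varepsilon\|_r=O(\varepsilon^{-C_r}),\qquad\|\varphi^\varepsilon\|\ge c\,\varepsilon^{C_0},$$
with exponents $C_r,C_0$ independent of $J$. Since $\|\varphi^\varepsilon\|_{-r}\ge\|\varphi^\varepsilon\|^2/\|\varphi^\varepsilon\|_r$, inequality (2.1) fails as $\varepsilon\to0$ once $J$ is large. ∎

To check (3) we use the following fact.

(∗) *Let $q$ be a polynomial of odd degree whose leading coefficient has positive real part. Then $\partial_\zeta+q(\zeta)$ is surjective and not injective on Schwartz functions, also in the presence of further variables.*

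Indeed, let $R'=q$. Then $e^{-R}$ is a Schwartz null solution, and
$$f\mapsto\int_0^\zeta e^{R(\zeta')-R(\zeta)}f(\zeta')\,d\zeta'$$
is a right inverse. Its kernel is bounded on the interval of integration, and is $O(e^{-c\zeta^2})$ where $|\zeta'|\le|\zeta|/2$. This gives rapid decay of the solution, and the equation gives rapid decay of its derivatives.

### 6.2. Proof of Theorem E

We have $[X_1,X_2]=\partial_y$ and $[X_1,X_3]=\partial_t$. The other commutators are smooth combinations of $X_1,X_2,X_3$. Put $z=(y,t)$ and $v(z)=(a_{12},a_{13})|_{x=0}$.

If $|v(0)|<1$, then (2.2) and (2.3) give
$$\operatorname{Re}\langle L_a^*\varphi,\varphi\rangle\ge(1-|v(0)|)\mathcal E+o(\mathcal E),$$
so $L_a$ is locally solvable.

Now let $|v(0)|>1$, and put $g=ty^3$. Then
$$L_a^*=-\partial_x^2-x^2\Delta_z-(X_4+1+y^3)^2+iV_a+c_0,$$
where $c_0$ is a smooth function. The $\partial_z$-component of $V_a$ on $x=0$ is $v$.

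*The base point.* There are two unit vectors $\omega$ with $v(0)\cdot\omega=1$. They are not antipodal, so one of them has $\omega_t\ne0$. For small $t_0$, it extends continuously to a unit vector $\omega^0$ with $v(z_0)\cdot\omega^0=1$, where $z_0=(0,t_0)$.

The vector $b^0=\omega^0-v(z_0)$ is nonzero and orthogonal to $\omega^0$. Hence $b^0_y\ne0$. The sign of $\omega^0_t/b^0_y$ is constant for small $t_0$. So for all small $t_0$ of one sign,
$$\kappa:=t_0\,\omega^0_t/b^0_y>0.$$
We prove nonsolvability at $p=(0,0,t_0)$ for these $t_0$. This suffices, because the set of points of local solvability is open.

*The phase.* Since $b_y^0\ne0$, the Hamilton–Jacobi problem
$$|\nabla\Phi|=v\cdot\nabla\Phi,\qquad\nabla\Phi(z_0)=\omega^0,$$
has a real smooth solution near $z_0$. Put $\omega=\nabla\Phi$ and $b=\omega/|\omega|-v$. Solve the noncharacteristic problem
$$b\cdot\nabla\Psi=-g^2\omega_t^2,\qquad\Psi|_{y=0}=0.\tag{6.1}$$
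Then $\Psi$ is $y^7$ times a smooth function. Take
$$\Theta=\varepsilon^{-4}\Phi+\varepsilon^{-8}\Psi,$$
and rescale by
$$|\omega(z)|^{1/2}x=\varepsilon^2u,\qquad z=z_0+\varepsilon z'.$$

*The expansion.* In the new variables,
$$x\partial_x=u\partial_u,\qquad D_z=\varepsilon^{-1}D_{z'}+O(1),\qquad g=\varepsilon^3t_0y'^3+O(\varepsilon^4).$$
Conjugation by $e^{i\Theta}$ replaces $D_z$ by $\varepsilon^{-4}(\omega+\mathcal R)$, where
$$\mathcal R=\varepsilon^{-4}\nabla\Psi+\varepsilon^4D_z=O(\varepsilon^2).$$
It therefore replaces $X_4+1+y^3$ by
$$i\varepsilon^{-4}g\omega_t+u\partial_u+1+O(\varepsilon),$$
whose first term is $O(\varepsilon^{-1})$.

After conjugation and multiplication by $\varepsilon^4$, the terms of $L_a^*$ become, modulo $O(\varepsilon^4)$,
$$\begin{aligned}
-\partial_x^2-x^2\Delta_z&\ \longmapsto\ |\omega|(-\partial_u^2+u^2)+2u^2\frac{\omega}{|\omega|}\cdot\mathcal R,\\
iV_a+c_0&\ \longmapsto\ -|\omega|-v\cdot\mathcal R+\varepsilon^2\big(c_1(z)\partial_u+c_2(z)u\big),\\
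-(X_4+1+y^3)^2&\ \longmapsto\ \varepsilon^{-4}g^2\omega_t^2-2ig\omega_t(u\partial_u+1),
\end{aligned}$$
with smooth $c_1,c_2$. Thus $P(\varepsilon)=\varepsilon^4|\omega|^{-1}e^{-i\Theta}L_a^*e^{i\Theta}$ has $P_0=-\partial_u^2+u^2-1$ and $P_1=0$.

Let $\mathscr F=\mathcal S(\mathbb R^3)$, and let $\Pi$ be the orthogonal projection onto $e^{-u^2/2}$ in the variable $u$. Hermite expansion gives hypothesis (1) of Lemma 3. We have
$$\Pi u\Pi=\Pi\partial_u\Pi=0,\qquad\Pi u^2\Pi=\tfrac12\Pi,\qquad\Pi u\partial_u\Pi=-\tfrac12\Pi.$$
Using (6.1), we find on $\Pi\mathscr F$
$$\begin{aligned}
|\omega|\,\Pi P(\varepsilon)\Pi&=\varepsilon^{-4}\big(b\cdot\nabla\Psi+g^2\omega_t^2\big)+\varepsilon^3b\cdot D_{z'}-ig\omega_t+O(\varepsilon^4)\\
&=-i\varepsilon^3b_y^0\Big(\partial_{y'}+\frac{b^0_t}{b^0_y}\partial_{t'}+\kappa y'^3\Big)+O(\varepsilon^4).
\end{aligned}$$
A linear change of variables preserving $y'$ turns the last bracket into $\partial_{y'}+\kappa y'^3$. Since $\kappa>0$, (∗) applies. Lemma 3, with $e=2$ and $d=3$, completes the proof. ∎

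### 6.3. Proof of Theorem D(iii)

Put $X_0=\partial_x$, $Y_0=\partial_y+x\partial_t$, $Z_0=X_0+iY_0$ and $f=e^{(x^5-iy^5)/5}$. Then
$$\bar Z_0\log f=Z_0\log\bar f=\beta,\qquad\beta:=x^4-y^4.$$
First suppose that $Z=X+iY$ equals $fZ_0$. Since $L_\alpha=-\frac{1+\alpha}2Z\bar Z-\frac{1-\alpha}2\bar ZZ$, we get
$$L:=|f|^{-2}L_\alpha=-X_0^2-Y_0^2+i\alpha\partial_t-\beta(X_0-i\alpha Y_0).$$
It suffices to show that $L$ is nonsolvable.

Use $\Theta=0$ and $\delta_\varepsilon(x,y,t)=(\varepsilon x,\varepsilon y,\varepsilon^2t)$. Then $\alpha=3+O(\varepsilon^6)$, and $\varepsilon^2L^*=P_0+\varepsilon^5P_5+O(\varepsilon^6)$, where
$$P_0=-X_0^2-Y_0^2+3i\partial_t,\qquad P_5=(X_0+3iY_0)\circ\beta.$$
A vector field with vanishing $6$-jet is $O(\varepsilon^5)$, while $X$ and $Y$ are $O(\varepsilon^{-1})$. So the same expansion holds for all $X,Y$ allowed in the theorem.

Let $\mathscr F$ consist of the Schwartz functions whose Fourier transform in $t$ is supported in $1\le\tau\le2$. It is invariant under differential operators with polynomial coefficients. Take the Fourier transform in $(y,t)$, so that $\partial_y$, $\partial_t$, $y$ become $i\eta$, $i\tau$, $i\partial_\eta$. Set
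$$u=\tau^{1/2}x+\tau^{-1/2}\eta,\qquad\zeta=-\tau^{-1/2}\eta.$$
Then
$$X_0=\tau^{1/2}\partial_u,\quad Y_0=i\tau^{1/2}u,\quad x=\tau^{-1/2}(u+\zeta),\quad y=i\tau^{-1/2}(\partial_u-\partial_\zeta),$$
and therefore
$$P_0=\tau(-\partial_u^2+u^2-3),\qquad P_5=\tau^{-3/2}(\partial_u-3u)\big[(u+\zeta)^4-(\partial_u-\partial_\zeta)^4\big].$$

Let $h$ be the real normalized multiple of $ue^{-u^2/2}$, and let $\Pi$ project onto $h$ in the variable $u$. Hypothesis (1) again follows from Hermite expansion.

Write $[A]=\langle Ah,h\rangle$. We have $[u^2]=-[\partial_u^2]=\frac32$ and $[u^4]=[\partial_u^4]=\frac{15}4$. Integration by parts gives
$$[\partial_u\circ u]=\tfrac12,\qquad[u\partial_u]=-\tfrac12,\qquad[\partial_u\circ u^3]=[u\partial_u^3]=\tfrac94.$$
With $A=\partial_u-3u$, it follows that
$$[Au]=-4,\qquad[Au^3]=-9,\qquad[A\partial_u]=0,\qquad[A\partial_u^3]=-3.$$
Even powers of $u$ and $\partial_u$ in the square bracket of $P_5$ contribute nothing, by parity. Hence
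$$\Pi P_5\Pi=-\tau^{-3/2}\big(12\,\partial_\zeta+16\zeta^3+36\zeta\big).$$
By (∗), Lemma 3 applies with $e=d=5$. ∎

*Complex coefficients.* Take instead $X=X_0$, $Y=Y_0$, and a complex $\alpha$ with $\alpha(0)=3$. Put $\gamma_1=\partial_x\alpha(0)$ and $\gamma_2=\partial_y\alpha(0)$, and suppose $\gamma_2\ne0$. The same scaling gives
$$\Pi P_1\Pi=i\tau^{1/2}\bar\gamma_2\big(\partial_\zeta+i(\bar\gamma_1/\bar\gamma_2)\zeta\big).$$
By Lemma 3 with $e=d=1$, the operator $L_\alpha$ is nonsolvable on the open set $\operatorname{Im}(\gamma_1/\gamma_2)>0$. So the restriction to real $\alpha$ is needed.

## 7. What remains open

For general vector fields, Theorem B makes $\mathcal L_a$ solvable by changing the potential $c$ to arbitrarily high order at $0$. I do not know whether a high-order change of $a$ alone always suffices, as it does in Theorem C(ii).

The vector fields in Theorem E, like those in [CKM], are linearly dependent at $0$. This paper does not decide generic solvability of the non-self-adjoint operator $L_a$ for every linearly independent system.
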